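\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Normal}{\mathcal{N}}
\newcommand{\GOE}{\mathrm{GOE}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}

\title{A Short Proof of the Sharp Asymptotics for\\ Average-Case Matrix Discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the discrepancy of $n$ independent $m \times m$ matrices from the Gaussian orthogonal ensemble. Kunisky, Oertel, Wengiel and Zhang proved that it concentrates around $2e^{-3/4}\sqrt{nm}\,4^{-(1+o(1))n/m^2}$ when $\omega(1) = m^2 \ll n/\log n$, and gave tail bounds for bounded $m$. We derive both results from one short second moment estimate, which holds for Gaussian vectors in any norm. The proof uses no eigenvalue densities, no Selberg integral and no Laplace method. It also covers the whole range $m^2 = o(n)$, which those authors left open.
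\end{abstract}

\tableofcontents

\section{Introduction}

Discrepancy theory asks how much cancellation can be produced in a sum by choosing the signs of its terms. For elements $A_1,\ldots,A_n$ of a normed space, the quantity of interest is
\[
\disc(A_1,\ldots,A_n) := \min_{x \in \{\pm1\}^n} \norm{\sum_{i=1}^n x_iA_i}.
\]
Our subject is the case of random symmetric matrices under the spectral norm. We first recall what is known for random vectors and matrices.

\subsection{Literature overview}

\textbf{Random vectors.} Karmarkar, Karp, Lueker and Odlyzko \cite{KKLO} analysed the one-dimensional problem by the second moment method. For standard Gaussian vectors in $\R^d$ under the maximum norm, Costello \cite{Costello} found the limit law when $d$ is fixed. Turner, Meka and Rigollet \cite{TMR} showed that the discrepancy is $(1+o(1))\sqrt{\pi n/2}\,2^{-n/d}$ with high probability when $\omega(1) = d = o(n)$.

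\textbf{Random matrices.} For the Gaussian orthogonal ensemble (GOE), Kunisky and Zhang \cite{KZ} determined the order of the discrepancy when $n = \Theta(m^2)$. In that regime, Maillard \cite{Maillard} bounded the satisfiability threshold using large deviations and a log-Sobolev inequality. Algorithms for it were recently given by Chen and El Alaoui \cite{CE} and by K{\i}z{\i}lda\u{g} and Li \cite{KL}.

The closest work to ours is that of Kunisky, Oertel, Wengiel and Zhang \cite{KOWZ}, whose Theorem~1 gives the sharp asymptotics for $m^2 \ll n/\log n$. Their argument, the only one we know for this theorem, adapts that of \cite{TMR}. It computes the first moment from the eigenvalue density and Selberg's integral. For the second moment, it bounds the joint eigenvalue density of two correlated GOE matrices and maximizes a density ratio. The resulting sum is cut into three ranges, and the central range is evaluated by a Laplace method for sequences of functions.

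\subsection{Main results}

We give a simpler proof of Theorem~1 of \cite{KOWZ}, under a weaker hypothesis. We do not revisit the results of that paper on other ensembles or on online algorithms.

\textbf{Notation.} Limits are taken as $n \to \infty$ unless stated otherwise, and logarithms are natural. As in \cite{KOWZ}, $a \ll b$ means that $a/b$ is at most a small constant. Matrices carry the spectral norm. We write $X \sim \GOE(m)$ if $X$ is a symmetric $m \times m$ matrix whose entries $X_{ij}$, $i \leq j$, are independent centered Gaussians, of variance $2$ on the diagonal and $1$ off it. We abbreviate $\disc(A_1,\ldots,A_n)$ to $\disc(A)$.

\textbf{Asymptotic results.} The theorem that we prove reads as follows.

\begin{theorem}\label{thm:GOE}
Let $A_1,\ldots,A_n \sim \GOE(m)$ be independent, where $m^2 = o(n)$, and put $d := m(m+1)/2$. There is a deterministic sequence $\xi = \frac{m}{m+1} + O(m^2/n)$ such that
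\[
\varepsilon_* := \frac{2}{e^{3/4}}\sqrt{nm}\,4^{-\xi n/m^2}
\]
has the following properties for all constants $0 < \beta < 1 < \gamma$.
\begin{enumerate}[label=(\alph*)]
\item If $m = \omega(1)$, then $\xi \to 1$ and
\[
\P\big(\beta\varepsilon_* < \disc(A) \leq \gamma\varepsilon_*\big) \to 1.
\]
\item If $m = O(1)$, then $\xi^{-1}m^2/2 = d + o(1)$ and
\[
\P\big(\disc(A) > \beta\varepsilon_*\big) \geq 1 - \beta^{d}, \qquad
\P\big(\disc(A) \leq \gamma\varepsilon_*\big) \geq \frac{1}{1 + 2\gamma^{-d}} - o(1).
\]
\end{enumerate}
\end{theorem}

Part (a) includes the range $\Omega(n/\log n) = m^2 = o(n)$, which is posed as an open question in \cite{KOWZ}.\footnote{The introduction of \cite{Maillard} attributes the range $m^2 = o(n)$ to a 2024 preprint of Wengiel, also based on the joint eigenvalue density. We compare with the later four-author paper \cite{KOWZ}.} Any constant factor in $\varepsilon_*$ can be absorbed into $\xi$, both here and in \cite{KOWZ}. To confirm that $2e^{-3/4}$ is the right one, we show in Appendix~\ref{sec:Appendix} that Part (a) holds with $\xi = m/(m+1)$ exactly. The proof of Theorem~\ref{thm:GOE} does not use the appendix.

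Part (b) has the same limiting bounds as in \cite{KOWZ}, but corrects a slip in the statement there, which asks for $\xi \to 1$ also when $m$ is bounded. For fixed $m$, that choice would shrink $\varepsilon_*$ by a factor exponential in $n$, and the second probability would tend to zero by \eqref{eq:Lower} below. The sequence used in the proof in \cite{KOWZ} tends to $m/(m+1)$, as ours does.

\textbf{General norms.} The proof is short because the second moment estimate needs no information about matrices beyond the dimension of the space they lie in.

\begin{theorem}\label{thm:General}
Let $1 \leq d \leq n$ and assume that $\lambda := \frac{d}{n}\log(en^2/d^2) < 1$. Equip $\R^d$ with any norm, and let $A_1,\ldots,A_n$ be independent copies of a centered nondegenerate Gaussian vector $X$ in $\R^d$. For $\delta > 0$, put $\mu := 2^n\,\P(\norm{X} \leq \delta)$. Then
\[
\left(\frac{1}{\sqrt{1-\lambda}} + \frac{2e^{\lambda d}}{\mu}\right)^{-1} \leq \P\big(\disc(A) \leq \delta\sqrt{n}\big) \leq \mu.
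\]
\end{theorem}

From \cite{TMR,KOWZ} we keep the second moment method and the use of a trivial bound for nearly equal or nearly opposite signings. Our cutoff for such pairs has the same order as the one in \cite{KOWZ}. For all other pairs, a two-line consequence of Anderson's inequality replaces the joint eigenvalue density, and one exponential moment replaces the further splitting and the Laplace method. Bounding a second moment through the subgaussianity of an overlap is a known device; see for example Perry, Wein, Bandeira and Moitra \cite{PWBM}.

Section~\ref{sec:Preliminaries} contains the Gaussian estimates, and Section~\ref{sec:Discrepancy} proves both theorems.

\section{Preliminaries}\label{sec:Preliminaries}

In this section we bound the probability that one Gaussian vector, or two correlated ones, have small norm. We quote one classical inequality. It is needed for Theorem~\ref{thm:GOE} only beyond the range of \cite{KOWZ}, as we explain at the end of Section~\ref{sec:Discrepancy}.

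\begin{lemma}[Anderson \cite{Anderson}]\label{lem:Anderson}
Let $Z$ be a centered Gaussian vector in $\R^d$, and let $K = -K$ be a closed convex set. Then $\P(v + Z \in K) \leq \P(Z \in K)$ for every $v \in \R^d$.
\end{lemma}

\textbf{Correlated Gaussian vectors.} The next bound does not depend on the size or shape of the set.

\begin{lemma}\label{lem:Pair}
Let $X,Z$ be independent copies of a centered nondegenerate Gaussian vector in $\R^d$, and let $Y := \rho X + \sqrt{1-\rho^2}\,Z$ with $|\rho| < 1$. For every closed convex set $K = -K$,
\[
\P(X \in K,\ Y \in K) \leq (1-\rho^2)^{-d/2}\,\P(X \in K)^2.
\]
\end{lemma}

\begin{proof}
Put $\sigma := \sqrt{1-\rho^2} \leq 1$. The density $f$ of $Z$ decreases along rays from the origin. Hence, for every $v \in \R^d$, Lemma~\ref{lem:Anderson} gives
\begin{equation}\label{eq:Conditional}
\P(\rho v + \sigma Z \in K) \leq \P(\sigma Z \in K) = \sigma^{-d}\int_K f(z/\sigma)\,dz \leq \sigma^{-d}\,\P(Z \in K).
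\end{equation}
Now integrate over $v \in K$ against the law of $X$.
\end{proof}

\textbf{Small norm probability.} We identify the symmetric $m \times m$ matrices with $\R^d$, $d = m(m+1)/2$, through their entries on and above the diagonal. Multiplying the densities of these entries shows that $\GOE(m)$ has density
\begin{equation}\label{eq:Density}
f(M) = f(0)\,e^{-\tr(M^2)/4}, \qquad f(0) = 2^{-m/2}(2\pi)^{-d/2}.
\end{equation}
Let $B$ be the unit ball of the spectral norm, and define $c_m > 0$ by $c_m^{-d} := f(0)\vol(B)$.

\begin{lemma}\label{lem:SmallNorm}
For $X \sim \GOE(m)$ and every $\delta > 0$,
\begin{equation}\label{eq:SmallNorm}
e^{-m\delta^2/4}\,(\delta/c_m)^d \leq \P(\norm{X} \leq \delta) \leq (\delta/c_m)^d.
\end{equation}
Moreover, $\sqrt{m/e} \leq c_m \leq 16\sqrt{m}$.
\end{lemma}

\begin{proof}
Integrating \eqref{eq:Density} over $\delta B$, where $0 \leq \tr(M^2) \leq m\delta^2$, gives \eqref{eq:SmallNorm}. Its left-hand side is at most $1$, so the choice $\delta = \sqrt m$ yields $c_m \geq e^{-m^2/(4d)}\sqrt m \geq \sqrt{m/e}$.

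For the last bound we use the usual net argument \cite[Chapter 4]{Vershynin}. The unit sphere of $\R^m$ has a $\frac14$-net of at most $9^m$ points $u$, and $\norm{X} \leq 2\max_u |u^TXu|$. As $u^TXu \sim \Normal(0,2)$, we get $\P(\norm{X} > 8\sqrt m) \leq 2 \cdot 9^m e^{-4m} < 1/2$. Thus $1/2 \leq (8\sqrt m/c_m)^d$ by \eqref{eq:SmallNorm}, and so $c_m \leq 16\sqrt m$.
\end{proof}

\section{Discrepancy of Gaussian vectors and GOE matrices}\label{sec:Discrepancy}

In this section we prove Theorems~\ref{thm:GOE} and~\ref{thm:General}. In the setting of Theorem~\ref{thm:General}, let $K$ be the closed ball of radius $\delta$ about the origin, and write
\[
X_x := \frac{1}{\sqrt n}\sum_{i=1}^n x_iA_i, \qquad S := \#\big\{x \in \{\pm1\}^n : X_x \in K\big\}, \qquad p := \P(X \in K).
\]
Then $\disc(A) \leq \delta\sqrt n$ if and only if $S \geq 1$. In the setting of Theorem~\ref{thm:GOE}, we choose
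\begin{equation}\label{eq:Xi}
\xi := \frac{m}{m+1} + \frac{m^2}{n\log 4}\,\log\frac{2e^{-3/4}\sqrt m}{c_m}, \qquad \text{so that} \qquad \varepsilon_* = c_m\sqrt n\,2^{-n/d}.
\end{equation}
The last logarithm is bounded by Lemma~\ref{lem:SmallNorm}, which proves all assertions about $\xi$.

\subsection{Lower bound via the first moment}

Each $X_x$ has the law of $X$. Therefore $\P(S \geq 1) \leq \E S = 2^np = \mu$, which is the right-hand inequality of Theorem~\ref{thm:General}. For GOE matrices, taking $\delta = t\,c_m2^{-n/d}$ in \eqref{eq:SmallNorm} gives
\begin{equation}\label{eq:Lower}
\P\big(\disc(A) \leq t\varepsilon_*\big) \leq t^d \qquad \text{for all } t > 0.
\end{equation}

\subsection{Upper bound via the second moment}

\begin{proof}[Proof of Theorem~\ref{thm:General}]
By the Cauchy--Schwarz inequality, $\P(S \geq 1) \geq \mu^2/\E S^2$. It thus remains to show that
\begin{equation}\label{eq:SecondMoment}
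\E S^2 = \sum_{x,y} \P(X_x \in K,\ X_y \in K) \leq 2e^{\lambda d}\mu + \frac{\mu^2}{\sqrt{1-\lambda}}.
\end{equation}
Put $\eta := (d/n)^2 \leq 1$, so that $\lambda = \frac dn\log(e/\eta)$. Call the pair $(x,y)$ \emph{close} if $y$ differs from $x$ or from $-x$ in at most $\eta n$ coordinates, and \emph{far} otherwise.

\textit{Step 1: Close pairs.} For each $x$, the number of $y$ close to it is at most
\[
2\sum_{0 \leq k \leq \eta n}\binom nk \leq 2\sum_{k=0}^n \binom nk \eta^{k-\eta n} = 2\eta^{-\eta n}(1+\eta)^n \leq 2(e/\eta)^{\eta n} = 2e^{\lambda d}.
\]
Every summand in \eqref{eq:SecondMoment} is at most $p$, so the close pairs contribute at most $2e^{\lambda d}\mu$.

\textit{Step 2: Far pairs.} Let $\rho := \frac1n\sum_i x_iy_i$ and $s := 1-\rho^2$. Comparing covariances shows that $(X_x,X_y)$ has the law of the pair $(X,Y)$ in Lemma~\ref{lem:Pair}. For a far pair we have $s \geq 1-|\rho| \geq \eta$. Together with $s\log(1/s) \leq 1-s = \rho^2$, this gives
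\[
\log\frac1s = s\log\frac1s + \rho^2\log\frac1s \leq \rho^2\log\frac e\eta = \frac{\lambda n\rho^2}{d}.
\]
By Lemma~\ref{lem:Pair}, the corresponding summand is at most $p^2s^{-d/2} \leq p^2e^{\lambda n\rho^2/2}$. Hence the far pairs contribute at most $\mu^2\,\E e^{\lambda n\rho^2/2}$, where $x$ and $y$ are now independent and uniform on $\{\pm1\}^n$. With an independent $g \sim \Normal(0,1)$, the inequality $\cosh t \leq e^{t^2/2}$ yields
\[
\E e^{\lambda n\rho^2/2} = \E e^{g\rho\sqrt{\lambda n}} = \E\cosh^n\!\big(g\sqrt{\lambda/n}\big) \leq \E e^{\lambda g^2/2} = \frac{1}{\sqrt{1-\lambda}}.
\]
Adding the two contributions proves \eqref{eq:SecondMoment}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:GOE}]
Both lower bounds on the discrepancy follow from \eqref{eq:Lower} with $t = \beta$. For the upper bounds, take $\delta = \gamma c_m2^{-n/d}$. Since $d = o(n)$, we have $\lambda \to 0$ and $m\delta^2 = O(d\,4^{-n/d}) = o(d)$. So $\mu \geq \gamma^de^{-o(d)}$ by \eqref{eq:SmallNorm}, and Theorem~\ref{thm:General} gives
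\[
\P\big(\disc(A) \leq \gamma\varepsilon_*\big) \geq \frac{1}{1 + o(1) + 2\gamma^{-d}e^{o(d)}}.
\]
If $d \to \infty$, the right-hand side tends to $1$, which proves Part (a). If $d$ is bounded, it equals $(1+2\gamma^{-d})^{-1} - o(1)$, which proves Part (b).
\end{proof}

We close with two remarks. First, Anderson's inequality can be avoided when $m^2 \leq n/\log n$, which covers the range of \cite{KOWZ}. Bounding the density of $\sigma Z$ by its maximum and using \eqref{eq:SmallNorm}, we may replace \eqref{eq:Conditional} by
\[
\P(\rho v + \sigma Z \in K) \leq \sigma^{-d}f(0)\vol(K) \leq \sigma^{-d}e^{m\delta^2/4}p.
\]
In this range $m\delta^2 = O(n^{1-\log 4}) = o(1)$, so Step 2 loses only a factor $1+o(1)$.

Second, the proof also recovers the theorem of Turner, Meka and Rigollet. For a standard Gaussian vector in $\R^d$ under the maximum norm, \eqref{eq:SmallNorm} holds with $\sqrt{\pi/2}$ in place of $c_m$ and $d\delta^2/2$ in place of $m\delta^2/4$. The same argument then gives the threshold $\sqrt{\pi n/2}\,2^{-n/d}$.

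\appendix

\section{The leading constant}\label{sec:Appendix}

By the following lemma and \eqref{eq:Xi}, replacing $\xi$ with $m/(m+1)$ changes $\varepsilon_*$ by a factor $1+o(1)$ when $m \to \infty$. Since $\beta$ and $\gamma$ are arbitrary, it follows that for $\omega(1) = m^2 = o(n)$,
\[
\frac{\disc(A)}{\sqrt{nm}\,4^{-n/(m(m+1))}} \longrightarrow \frac{2}{e^{3/4}} \qquad \text{in probability.}
\]

\begin{lemma}\label{lem:Constant}
As $m \to \infty$, we have $c_m = (1+o(1))\,2e^{-3/4}\sqrt m$.
\end{lemma}

\begin{proof}
We reproduce the classical evaluation of the matrix gamma and beta integrals, for which see \cite{Muirhead}. For $a \geq 0$, let
\[
J_m(a) := \int_{P \succ 0} e^{-\tr P}(\det P)^a\,dP
\]
be taken over the positive definite $m \times m$ matrices, with $J_0(a) := 1$. Each such matrix has a unique representation
\[
P = \begin{pmatrix} t & \sqrt t\,u^T \\ \sqrt t\,u & Q + uu^T\end{pmatrix}, \qquad t > 0,\quad u \in \R^{m-1},\quad Q \succ 0.
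\]
The Jacobian is $t^{(m-1)/2}$, while $\det P = t\det Q$ and $\tr P = t + u^Tu + \tr Q$. Thus
\[
J_m(a) = \pi^{(m-1)/2}\,\Gamma\Big(a + \frac{m+1}{2}\Big)J_{m-1}(a) = \pi^{m(m-1)/4}\prod_{j=1}^m\Gamma\Big(a + \frac{j+1}{2}\Big).
\]
The set $\{P : 0 \preceq P \preceq I\} = (I+B)/2$ has volume $2^{-d}\vol(B)$. If $T \succ 0$ has eigenvalues $\tau_i$, then the linear map $P \mapsto T^{1/2}PT^{1/2}$ sends this set onto $\{P : 0 \preceq P \preceq T\}$ and has determinant $\prod_{i \leq j}\sqrt{\tau_i\tau_j} = (\det T)^{(m+1)/2}$. Writing $J_m(0)^2$ as an integral over $(P,P')$ and substituting $T = P+P'$, we obtain
\[
J_m(0)^2 = \int_{T \succ 0} e^{-\tr T}\vol\{P : 0 \preceq P \preceq T\}\,dT = 2^{-d}\vol(B)\,J_m\Big(\frac{m+1}{2}\Big).
\]
With the value of $f(0)$ from \eqref{eq:Density}, this gives
\begin{equation}\label{eq:Exact}
c_m^{-d} = 2^{d/2}(2\pi)^{-m/2}\prod_{j=1}^m\frac{\Gamma((j+1)/2)^2}{\Gamma((m+j+2)/2)}.
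\end{equation}
By Stirling's formula, $\log\Gamma((j+1)/2) = \frac j2\log\frac{j}{2e} + O(1)$. Comparison with an integral then shows that
\[
F(k) := \sum_{j=1}^k\log\Gamma\Big(\frac{j+1}{2}\Big) = \frac{k^2}{4}\Big(\log\frac k2 - \frac32\Big) + O(k\log k) \qquad (k \geq 2).
\]
The product over $j$ in \eqref{eq:Exact} therefore has logarithm
\[
2F(m) + F(m+1) - F(2m+1) = \frac{m^2}{4}\Big(\frac32 - \log(8m)\Big) + O(m\log m).
\]
Taking logarithms in \eqref{eq:Exact} and dividing by $d$, we conclude that
\[
-\log c_m = \frac12\log 2 + \frac34 - \frac12\log(8m) + o(1) = \frac34 - \log(2\sqrt m) + o(1). \qedhere
\]
\end{proof}

\end{document}
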